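\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{goodthm}{Theorem 1.1$'$}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\area}{area}


\begin{document}
\title[Recurrence of triangulations via edge averages]
{Recurrence of multiply-ended planar triangulations via edge averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Gurel-Gurevich, Nachmias and Souto:
a circle packed triangulation of bounded degree is recurrent exactly when
its circles accumulate on a polar set. The proof also covers their
extension to straight-line embeddings with angles bounded below. We
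discretize a function by averaging it along edges, after which every
geometric estimate takes place inside a single triangle.
\end{abstract}

\maketitle

\section{Introduction}

A {\bf circle packing} of a graph $G=(V,E)$ assigns to the vertices discs
in the plane, with disjoint interiors, so that two discs touch precisely
when their vertices are adjacent. By Koebe's theorem \cite{K}, every finite
planar graph has one. He and Schramm \cite{HS} discovered that, for an
infinite one-ended triangulation of bounded degree, the packing determines
whether $G$ is {\bf recurrent}, that is, whether simple random walk is
certain to come back to its starting point. Gurel-Gurevich, Nachmias and
Souto \cite{GNS} removed the restriction to one end. The purpose of this
note is to simplify the proof of their theorem.

Throughout, a {\bf planar triangulation} is the graph of a simplicial
triangulation of a connected planar surface without boundary. Thus each
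edge borders two faces, and the faces at a vertex form a cycle around it.
We take $G$ infinite, the finite case being trivial. The {\bf accumulation
points} of a packing are the points all of whose neighbourhoods meet
infinitely many circles. A closed set is {\bf polar} if, almost surely,
planar Brownian motion does not hit it at any positive time. This does not
depend on the starting point.

\begin{theorem}[\cite{GNS}]\label{main}
Let $G$ be a planar triangulation of bounded degree, and let $A$ be the set
of accumulation points of a circle packing of $G$. Then $G$ is recurrent if
and only if $A$ is polar.
\end{theorem}

\subsection{Extensions}
Suppose that $G$ is drawn in the plane with non-crossing straight edges.
Call this embedding {\bf good} if, for some $\eta>0$, any two edges with a
common endpoint form an angle of at least $\eta$. Its accumulation points
are defined as above, with edges in place of circles. We prove the
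following more general statement.

\begin{goodthm}[\cite{GNS}]
Let $G$ be a planar triangulation of bounded degree, and let $A$ be the set
of accumulation points of a good embedding of $G$. Then $G$ is recurrent if
and only if $A$ is polar.
\end{goodthm}

Theorem \ref{main} follows as in \cite{GNS}, by joining the centres of
tangent circles. Each edge is covered by the discs at its ends, and each
disc by the faces at its centre, so the accumulation points do not change.
The ring lemma \cite{RS} says that if a circle of radius $r$ in a packing
is surrounded by a cycle of at most $D$ neighbours, then each of them has
radius at least $\delta r$, where $\delta=\delta(D)>0$. Hence the angle
$\alpha$ at $a$ of a face $abc$ satisfies
\[
\sin^2\frac{\alpha}{2}=\frac{r_b}{r_a+r_b}\cdot\frac{r_c}{r_a+r_c}
\ge\Big(\frac{\delta}{1+\delta}\Big)^2 ,
\]
where $r_v$ is the radius at $v$. So the embedding is good. (If one face is
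unbounded, this argument omits the finitely many angles at its three
vertices, which is harmless.)

A version for graphs with convex faces \cite[Theorem 1.2]{GNS} is deduced
there from the statement of Theorem 1.1$'$, and we do not repeat that
deduction.

\subsection{About the proof}
Like \cite{GNS}, we compare capacity in $G$ with capacity in the domain
covered by the faces. One direction is linear interpolation, and there we
follow \cite{GNS}. The work lies in the other direction, where a function
on the domain must be turned into a function on the vertices without much
increase in energy. Evaluating it at the vertices fails, because points
have zero capacity in the plane.

In \cite{GNS} the function is averaged over a small disc around each
vertex. Neighbouring averages are compared along a segment with random
endpoints in the two discs. This requires the sausage lemma of
\cite{ABGN}, to control where the segment goes, and then a bound on the
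density of a random point of the segment. Hutchcroft \cite{H} developed the
comparison of energies into an isomorphism between spaces of harmonic
Dirichlet functions. Gurel-Gurevich and Seidel \cite{GS} proved a weighted
version of this direction for circle packings of arbitrary degree, by a
longer argument using estimates for harmonic functions on polygons. There
is also a route through quasi-conformal maps and Kanai's theorem \cite{Ka},
sketched in \cite{GNS}, which leaves the discretization to that theorem.

We average along the edges instead. Two sides of a triangle are joined by
the segments parallel to the third side, and these segments fill the
triangle evenly. Comparing the two averages is therefore just Fubini's
theorem. Each vertex then receives the largest average among its edges.
The discs, the sausage lemma and the density estimate all disappear, and
both directions rest on one inequality between the area and the altitudes
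of a triangle.

These tools are borrowed from numerical analysis. Edge averages define the
Crouzeix--Raviart element \cite{CR}, and Lemma \ref{triangle}(b) is a form
of the known fact that interpolation by this element does not increase
energy. Scott and Zhang \cite{SZ} define the value at a vertex by a
weighted average over an incident edge. Bounding the conductance of a plate
from both sides by networks goes back to Duffin \cite{D}. Our contribution
is to apply these ideas to Theorem 1.1$'$.

\section{The Proof}

\subsection{Recurrence and parabolicity}
We use the same two classical criteria as \cite{GNS}. They hold for
arbitrary graphs and domains.

\subsubsection{Recurrence}
For $u:V\to\R$ and a finite set $W\subset V$, put
\[
\cE(u)=\sum_{xy\in E}\big(u(x)-u(y)\big)^2,\qquad
\capp_G(W)=\inf_u\cE(u),
\]
where $u$ ranges over the finitely supported functions $V\to[0,1]$ that
equal $1$ on $W$.

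\begin{proposition}[{\cite[Chapter 2]{LP}}]\label{discrete}
Let $G$ be connected and locally finite, and let $W$ be finite and
nonempty. Then $\capp_G(W)=0$ if and only if $G$ is recurrent.
\end{proposition}

\subsubsection{Parabolicity}
For a domain $S\subset\R^2$ and a compact set $K\subset S$, put
\[
\capp_S(K)=\inf_f\int_S|\nabla f|^2,
\]
where $f$ ranges over the compactly supported Lipschitz functions
$S\to[0,1]$ that equal $1$ on $K$.

\begin{proposition}[{\cite[Theorem 5.1]{G}}]\label{continuous}
Let $K$ have nonempty interior. Then $\capp_S(K)=0$ if and only if
$\partial S$ is polar.
\end{proposition}

In \cite{G} the criterion is phrased as follows: if Brownian motion on $S$,
killed at $\partial S$, is recurrent, then all compact sets have zero
capacity, and if it is transient, then all nonempty precompact open sets
have positive capacity. The two forms agree. When $\partial S$ is polar the
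motion is never killed, so it is recurrent, as planar Brownian motion is.
Otherwise it is killed with positive probability, so it is transient.

\subsection{Proof of Theorem 1.1$'$}
Let $D$ bound the degrees, let $\eta$ be the lower bound on the angles, and
set $\kappa=\cot\eta$. Write $m_f(e)$ for the average of a function $f$
over a segment $e$, with respect to length.

\begin{lemma}\label{triangle}
Let $T=abc$ be a triangle whose angles are at least $\eta$.
\begin{enumerate}
\item[(a)] If $f$ is affine on $T$, then
\[
\int_T|\nabla f|^2\le
2\kappa\Big[\big(f(b)-f(a)\big)^2+\big(f(c)-f(a)\big)^2\Big].
\]
\item[(b)] If $f$ is Lipschitz on $T$, then
\[
\big(m_f(ab)-m_f(ac)\big)^2\le\kappa\int_T|\nabla f|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A side with altitude $h$ and adjacent angles $\beta,\gamma$ has length
$h(\cot\beta+\cot\gamma)\le2\kappa h$. So every altitude $h$ of $T$
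satisfies
\begin{equation}\label{fat}
\area(T)\le\kappa h^2 .
\end{equation}

(a) In barycentric coordinates,
$f=f(a)+(f(b)-f(a))\lambda_b+(f(c)-f(a))\lambda_c$. Each of
$|\nabla\lambda_b|$ and $|\nabla\lambda_c|$ is the reciprocal of an
altitude, so its square has integral at most $\kappa$ by \eqref{fat}. Now
use $|p+q|^2\le2|p|^2+2|q|^2$.

(b) Let $h$ be the altitude from $a$. For $0<t<h$, the line parallel to
$bc$ at distance $t$ from $a$ cuts $T$ in a segment $[p_t,q_t]$, whose
endpoints move at constant speed along $ab$ and $ac$. Therefore
\begin{align*}
|m_f(ab)-m_f(ac)|
&\le\frac1h\int_0^h|f(p_t)-f(q_t)|\,dt\\
&\le\frac1h\int_0^h\int_{[p_t,q_t]}|\nabla f|\,ds\,dt
=\frac1h\int_T|\nabla f| .
\end{align*}
Square this, and apply the Cauchy--Schwarz inequality and \eqref{fat}.
\end{proof}

Assume for now that all faces are bounded, and let $S$ be the union of the
closed faces. The faces containing a given point of $S$ cover a
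neighbourhood of it. Hence $S$ is a domain, its compact subsets meet only
finitely many edges, and $A\subset\overline S\setminus S=\partial S$.
Conversely, a small disc around a point outside $A$ meets only finitely
many faces, so such a point is not in $\overline S\setminus S$. Thus
$A=\partial S$.

Fix a closed face $K$, and let $W$ be its set of vertices. By Propositions
\ref{discrete} and \ref{continuous}, it suffices to prove that
\begin{equation}\label{compare}
\frac1{4\kappa}\capp_S(K)\le\capp_G(W)\le3\kappa D^2\capp_S(K).
\end{equation}

For the first inequality, take $u$ admissible for $\capp_G(W)$ and extend
it affinely to each face. The extension $f$ vanishes outside finitely many
faces and is admissible for $\capp_S(K)$. Every edge borders two faces, so
summing Lemma \ref{triangle}(a) gives
$\int_S|\nabla f|^2\le4\kappa\,\cE(u)$.

For the second, take $f$ admissible for $\capp_S(K)$ and define
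\[
u(x)=\max_{e\ni x}m_f(e),
\]
the maximum being over the edges at $x$. The support of $f$ meets finitely
many edges, and $m_f=1$ on the sides of $K$, so $u$ is admissible for
$\capp_G(W)$. Consider an edge $xy$, labelled so that $u(x)\ge u(y)$, and
let $e$ attain the maximum at $x$. Since $u(y)\ge m_f(xy)$,
\[
0\le u(x)-u(y)\le m_f(e)-m_f(xy).
\]
Turning around $x$ from $e$ to $xy$, we cross at most $D$ faces, each once.
Lemma \ref{triangle}(b) bounds the change of $m_f$ across each of them, so
by Cauchy--Schwarz,
\[
\big(u(x)-u(y)\big)^2\le\kappa D\sum_{T\ni x}\int_T|\nabla f|^2 ,
\]
where $T$ runs over the faces at $x$. Sum over all edges. A vertex plays
the role of $x$ at most $D$ times, and a face has three vertices, so
$\cE(u)\le3\kappa D^2\int_S|\nabla f|^2$. This proves \eqref{compare}.

Finally, if some face is unbounded, add $\infty$ to it and choose it as
$K$. Both constructions have $f=1$ on $K$, so the two estimates of Lemma
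\ref{triangle} are trivial on that face and \eqref{compare} holds as
before. The domain $S$ now lies in the Riemann sphere. Proposition
\ref{continuous} still applies, because a M\"obius map sending a point of
$A$ to $\infty$ preserves Dirichlet integrals and polarity. \qed

\end{document}
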